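\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Recovery of early kaon decays in the search for
$p\to K^{+}\overline{\nu}$ with a large liquid scintillator detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The proposed LENA detector loses about a third of all
$p\to K^{+}\overline{\nu}$ events because the kaon decays too soon
for a double pulse to be recognized. In this paper a cut on the
Fourier amplitude of the photon arrival times is derived that recovers
many of them. It rests on a lower bound for this amplitude which holds
for every connected set of charged tracks, whatever their number,
directions and deflections. In an analytic model with the optical
parameters of LENA, such events pass the cut with a probability below
$2.5\cdot10^{-5}$, while decays $K^{+}\to\mu^{+}\nu_{\mu}$ later than
3.0~ns are kept. The efficiency in this channel is 79\%. If the
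published efficiency is retained for the other channels, the total
rises from 65\% to 74\%, and the ten-year limit from
$4.1\cdot10^{34}$~y to $4.6\cdot10^{34}$~y. As in the original
projection, neutrino events with neutral pions or fast neutrons are
not part of the background model.
\end{abstract}

\maketitle

\section{Detector Description}

The detector considered is LENA as specified by Marrod\'an Undagoitia
et al.~\cite{LENA05}. Its target is a cylinder of PXE scintillator,
100~m long and 13~m in radius, with $N_{p}=1.45\cdot10^{34}$ protons
in the fiducial volume. The photomultipliers cover 30\% of the wall.
They have a quantum efficiency of 17\% and a time jitter of
$\sigma=1$~ns. The attenuation length is $\lambda=10$~m, and an event
at the center gives $Y=110$ photoelectrons per MeV.

The use of such a detector for $p\to K^{+}\overline{\nu}$ was
suggested by Svoboda~\cite{Svoboda}. In Ref.~\cite{LENA05} the signal
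was separated from muons by requiring a pulse rise time above 7~ns.
This gave an efficiency of 0.65 and a background of 0.11 events per
year. Other optical parameters, with up to 303~photoelectrons per MeV,
gave at most 0.69.

In the present paper the efficiency is raised without changing the
detector. Fourier spectra of scintillation pulses have been used for
event classification by Double Chooz~\cite{DC}. The relation between
track geometry and photon times has been studied by
Learned~\cite{Learned} and by Wonsak et al.~\cite{Wonsak}. The new
elements here are the inequality~(\ref{eq:bound}) and the selection
built on it. No simulation has been performed.

\section{Theoretical Predictions and Earlier Searches}

Supersymmetric unified theories favor the channel
$p\to K^{+}\overline{\nu}$, with lifetimes extending into the range
$10^{34}$--$10^{35}$~y~\cite{Babu}. Super-Kamiokande has published the
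limit $\tau>5.9\cdot10^{33}$~y~\cite{SK}, and Hyper-Kamiokande expects
$3.2\cdot10^{34}$~y in ten years~\cite{HK}.

Studies for liquid scintillators are of two kinds. The first kind
counts the loss caused by rejecting quasielastic muon events. The LENA
white paper keeps the value 0.65~\cite{LENA12}, and the JUNO physics
study derives 0.64 from it~\cite{JUNO16}. The second kind simulates
all atmospheric neutrino reactions and fits two pulses. KamLAND
obtains 0.44, with a pulse separation of at least 7~ns~\cite{KamLAND}.
JUNO obtains 0.369 and a sensitivity of
$9.6\cdot10^{33}$~y~\cite{JUNO23}. For Theia a value of 0.55 is
assumed~\cite{Theia}.

The result of Ref.~\cite{LENA05}, $\tau>4\cdot10^{34}$~y, is still the
highest ten-year projection known to the author. The present study is
of the first kind and is to be compared with that result.

\section{Detection Mechanism}

A free proton at rest yields a kaon of kinetic energy $T_{K}=105$~MeV.
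For protons bound in carbon, $T_{K}$ lies between about 25 and
207~MeV~\cite{LENA05}. The kaon has a mean life $\tau_{K}=12.38$~ns,
and in 63.6\% of the cases it decays to $\mu^{+}\nu_{\mu}$~\cite{PDG}.
Its decay time, counted from the proton decay, is denoted by $t_{d}$.

All deposits are expressed as visible energy $E$, normalized to a
minimum ionizing particle. For a stopping power $S$, Birks' law gives
the visible energy per unit length and per unit time,
\begin{equation}
w=\frac{1.029\,S}{1+kB\,S},\qquad P=w\beta c ,
\end{equation}
with $kB=0.015$~cm/MeV~\cite{LENA05}. Table~\ref{tab:loss} lists these
quantities. The values of $S$ follow from the Bethe
formula~\cite{PDG} with $\rho=0.985$~g/cm$^{3}$, $Z/A=0.542$,
$I=65$~eV and the density correction of polystyrene.

\begin{table}
\caption{\label{tab:loss}Energy loss of a heavy particle of unit
charge in PXE. The last column is defined in
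Eq.~(\ref{eq:kappa}).}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\beta$ & $S$ & $w$ & $P$ & $\kappa(\beta)$\\
 & (MeV/cm) & (MeV/cm) & (MeV/ns) & (ns/MeV)\\
\hline
0.20 & 26.4 & 19.5 & 117  & 0.0087\\
0.40 & 8.04 & 7.38 & 88.5 & 0.0122\\
0.60 & 3.98 & 3.86 & 69.4 & 0.0169\\
0.80 & 2.46 & 2.44 & 58.5 & 0.0220\\
0.90 & 2.07 & 2.06 & 55.6 & 0.0243\\
0.96 & 1.94 & 1.94 & 55.8 & 0.0250\\
0.98 & 1.94 & 1.94 & 57.0 & 0.0247\\
\end{tabular}
\end{ruledtabular}
\end{table}

Integration over the slowing down shows that the 105~MeV kaon deposits
$E_{K}=92.7$~MeV in $t_{K}=1.08$~ns along 14~cm. The 152~MeV muon from
its decay at rest deposits $E_{\mu}=149$~MeV in $t_{\mu}=2.44$~ns
along $R_{\mu}=57$~cm.

The table also shows that a charged particle emits at least 55~MeV/ns
while it moves. A connected set of tracks with a given energy
therefore cannot last long or extend far. A stopped kaon emits nothing
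while it waits to decay, so the signal can be more spread out in time
than any such set of tracks.

\section{Model of the Light Signal}
\label{sec:model}

The calculation is done for events near the center of the detector,
like the main simulation of Ref.~\cite{LENA05}. Particles slow down
continuously. The photoelectrons form a Poisson process with $Y$
counts per MeV of visible energy, and their times are taken to be
measured individually.

A photon emitted at $(t,\mathbf{x})$ reaches a photomultiplier in the
direction $\mathbf{n}$. After subtraction of the time of flight from a
trial point $\mathbf{x}_{0}$, its recorded time is
\begin{equation}\label{eq:u}
u=t-\mathbf{n}\cdot(\mathbf{x}-\mathbf{x}_{0})/v+\xi .
\end{equation}
Here $v=c/1.6=18.7$~cm/ns is the assumed group velocity, and $\xi$ is
an independent random delay. The distribution of $\mathbf{n}$ is taken
to be the same for all points of an event. This neglects terms of
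relative order $d/\lambda$, where $d\lesssim1$~m is the extent of the
event.

Averages over $\mathbf{n}$ are written $\langle\cdot\rangle$. For the
background only two of their properties are needed:
\begin{equation}\label{eq:dir}
\langle\mathbf{n}\rangle=0,\qquad
\langle(\mathbf{n}\cdot\mathbf{e})^{2}\rangle\le m
\end{equation}
for every unit vector $\mathbf{e}$. At the center, a direction at an
angle $\vartheta$ to the axis has the weight $e^{-L/\lambda}$, with
$L=\min(13/\sin\vartheta,\,50/|\cos\vartheta|)$~m. This gives
$\langle\cos^{2}\vartheta\rangle=0.21$, and hence $m=0.40$ for the
transverse directions. The mean weight is 0.19. With $10^{4}$ photons
per MeV before quenching, about 95 of the 110 photoelectrons per MeV
are therefore unscattered.

The delay $\xi$ enters only through its characteristic function, which
is modeled as
\begin{equation}\label{eq:r}
r(\omega)=0.85\,e^{-\omega^{2}\sigma^{2}/2}
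\left(\frac{0.8}{1-i\omega\tau_{1}}
+\frac{0.2}{1-i\omega\tau_{2}}\right).
\end{equation}
The factor 0.85 assigns random phases to the scattered light. The
value $\tau_{1}=3.4$~ns lies within the range of 3.2--3.7~ns measured
for PXE~\cite{PXE}. The slow component, with $\tau_{2}=17$~ns, is an
assumption of this work. The modulus $a(\omega)=|r(\omega)|$ equals
0.320 at $\omega=0.5$~ns$^{-1}$ and 0.122 at $\omega=1$~ns$^{-1}$.
Cherenkov light and any dependence of $r$ on the particle type are
neglected.

From the times $u_{j}$ of an event one forms the \emph{coherent
energy}
\begin{equation}\label{eq:Ahat}
\hat{A}(\omega)=\frac{1}{a(\omega)Y}\,\max_{\mathbf{x}_{0}}
\Big|\sum_{j}e^{i\omega u_{j}}\Big| .
\end{equation}
At fixed $\mathbf{x}_{0}$ the sum has the expectation value
$Yr(\omega)\phi$, where
\begin{equation}\label{eq:phi}
\phi(\omega,\mathbf{x}_{0})=\int dE\,
\big\langle e^{i\omega[t-\mathbf{n}\cdot
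(\mathbf{x}-\mathbf{x}_{0})/v]}\big\rangle
\end{equation}
and the integral runs over the deposits. Thus $\hat{A}$ measures
$A=\max_{\mathbf{x}_{0}}|\phi|$. An instantaneous point flash has
$A=E$, and any spread in space or time lowers $A$.

\section{Background Rejection}

\subsection{Muon Production}

Atmospheric neutrinos produce muons at a rate of
$4.8\cdot10^{-2}$~MeV$^{-1}$kt$^{-1}$y$^{-1}$ in the relevant
range~\cite{LENA05}. Exactly one delayed decay electron is required,
as in that work, and its light is left out of Eq.~(\ref{eq:Ahat}). A
single muon that decays within the prompt flash has no delayed
electron and is rejected.

An event will be called \emph{connected} if its tracks form a tree in
space-time. This means that each track starts at the vertex, or on
another track at the moment when the parent passes. The tracks may be
bent in any way. A local deposit by a heavy fragment counts as a
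branch of zero extent. The class includes the single muon of
Ref.~\cite{LENA05}, as well as a muon with any number of protons and
their charged recoils.

The following quantity is listed in Table~\ref{tab:loss}:
\begin{equation}\label{eq:kappa}
\kappa(\beta)=\sqrt{\frac{1}{P^{2}}+\frac{m}{w^{2}v^{2}}}
\;\le\;\kappa=0.025~\textrm{ns/MeV}.
\end{equation}
The last picoseconds before a particle stops are ignored in this
bound. The central result is that \emph{every connected event with
visible energy $E\le2\pi/(\omega\kappa)$ satisfies}
\begin{equation}\label{eq:bound}
A(\omega)\;\ge\;A_{0}(\omega,E)
=\frac{2}{\omega\kappa}\sin\frac{\omega\kappa E}{2}.
\end{equation}

The proof has three steps. For two points $p,q$ of the tree, let
$\ell(p,q)$ be the visible energy deposited along the path that joins
them.

First, introduce the norm
\[
\|(\tau,\mathbf{y})\|=\sqrt{\tau^{2}+m|\mathbf{y}|^{2}/v^{2}}
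\]
on space-time. Along a track $dE=P\,dt=w\,|d\mathbf{x}|$, so a track
element has the norm $\kappa(\beta)\,dE$. The triangle inequality then
gives
\begin{equation}\label{eq:lip}
\|q-p\|\le\kappa\,\ell(p,q).
\end{equation}

Second, choose a point $p_{0}=(t_{0},\mathbf{x}_{0})$ such that no
branch leaving it carries more than $E/2$. This is the classical
centroid of a tree~\cite{Jordan}. It is reached by moving into a
branch that carries more than $E/2$ for as long as there is one. Let
$E_{>}(\ell)$ be the energy at points $q$ with $\ell(p_{0},q)>\ell$.
For $0\le\ell\le E/2$,
\begin{equation}\label{eq:tail}
E_{>}(\ell)\le E-2\ell .
\end{equation}
To see this, suppose that two or more branches reach beyond $\ell$.
Then two disjoint paths, each of energy $\ell$, are excluded from
$E_{>}$. If only one branch does so, then
$E_{>}\le E/2-\ell\le E-2\ell$. If none does, $E_{>}=0$.
Equation~(\ref{eq:tail}) says that $\ell(p_{0},q)$ is stochastically
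smaller than a uniform variable on $[0,E/2]$. For every decreasing
function $h$ it follows that
\begin{equation}\label{eq:dom}
\int dE\;h\big(\ell(p_{0},q)\big)\ge2\int_{0}^{E/2}h(\ell)\,d\ell .
\end{equation}

Third, consider a point $q=p_{0}+(\tau,\mathbf{y})$ with
$\ell=\ell(p_{0},q)$, and put $z=\tau-\mathbf{n}\cdot\mathbf{y}/v$.
Equations~(\ref{eq:dir}) and~(\ref{eq:lip}) give
$\langle z^{2}\rangle\le\kappa^{2}\ell^{2}$. The function
$\cos\sqrt{s}$ is convex and decreasing on $[0,\pi^{2}]$. Its tangent
at $s_{0}=(\omega\kappa\ell)^{2}\le\pi^{2}$ lies below it on that
interval. Beyond $\pi^{2}$ the tangent is at most $-1$, so it lies
below the function for all $s\ge0$. Setting $s=\omega^{2}z^{2}$ and
averaging over $\mathbf{n}$ yields
\begin{equation}\label{eq:cos}
\langle\cos\omega z\rangle\ge\cos\omega\kappa\ell .
\end{equation}

With $h(\ell)=\cos\omega\kappa\ell$, Eqs.~(\ref{eq:dom})
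and~(\ref{eq:cos}) combine to
\begin{equation}\label{eq:re}
\mathrm{Re}\big[e^{-i\omega t_{0}}\phi(\omega,\mathbf{x}_{0})\big]
\ge2\int_{0}^{E/2}\cos\omega\kappa\ell\;d\ell=A_{0},
\end{equation}
which proves Eq.~(\ref{eq:bound}). No model of the neutrino
interaction has been used.

\subsubsection{Coherence Cut}

Photon statistics are included as follows. For a given connected
event, take $p_{0}$ as above and put
$\theta=\omega t_{0}+\arg r(\omega)$. The sum
\[
X=\sum_{j}\cos(\omega u_{j}-\theta)
\]
satisfies $X\le aY\hat{A}$. By Eq.~(\ref{eq:re}) its mean is at least
$aYA_{0}$. Since $\cos^{2}x=(1+\cos2x)/2$, its variance is at most
\begin{equation}
V(E)=\tfrac{1}{2}YE\,[1+a(2\omega)].
\end{equation}

Bernstein's inequality for a Poisson process~\cite{RB} applies to sums
of terms bounded by 1. It states that $X$ falls below its mean by
$\delta$ with a probability of at most
$\exp[-\delta^{2}/(2V+2\delta/3)]$. This equals $e^{-12}$ for
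\begin{equation}
\delta(E)=4+\sqrt{16+24\,V(E)} .
\end{equation}
The maximization over $\mathbf{x}_{0}$ can only make a background
event more coherent, so it introduces no trial factor.

The energy is estimated from the photoelectron count $N$ as
$\hat{E}=N/Y$. With $E_{\pm}=(1\pm0.04)\hat{E}$, the threshold is
defined by
\begin{equation}\label{eq:thr}
A_{*}(\omega)=\min_{E_{-}\le E\le E_{+}}A_{0}(\omega,E)
-\frac{\delta(E_{+})}{a(\omega)Y}.
\end{equation}
An event is accepted if $\hat{A}(\omega)<A_{*}(\omega)$ for at least
one of the three frequencies $\omega=0.5$, $0.2$ and
$0.06$~ns$^{-1}$. For $\hat{E}=242$~MeV the thresholds are
$158.9-17.4=141.5$~MeV, 209~MeV and 222~MeV, respectively.

\subsubsection{Energy Cut}

The coherence cut is applied for $160<\hat{E}<360$~MeV. This window
contains the $\mu^{+}\nu_{\mu}$ signal for all kaon energies. It also
ensures that $E_{+}<2\pi/(\omega\kappa)$.

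Events with $E<150$~MeV reach the window with a probability below
$e^{-35}$. For $E\ge150$~MeV the mean count is at least 16\,500. The
Chernoff bounds for a Poisson variable then show that $E$ lies outside
$[E_{-},E_{+}]$ with a probability below $6\cdot10^{-6}$. If $E$ lies
inside, acceptance requires a downward fluctuation of $X$ by more than
$\delta(E)$ at one of the frequencies. Every connected event is
therefore accepted with a probability
\begin{equation}\label{eq:p}
p\le3e^{-12}+6\cdot10^{-6}<2.5\cdot10^{-5}.
\end{equation}
The window contains 480 muon events per year, of which at most 0.012
survive.

Equation~(\ref{eq:p}) is proved within the model of
Sec.~\ref{sec:model}, which omits range straggling. Its effect can be
estimated for a straight transverse muon with $E=242$~MeV, which comes
close to saturating Eq.~(\ref{eq:bound}). Because $\kappa(\beta)$
falls near the end of the track, this muon has $A\approx170$~MeV at
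$\omega=0.5$~ns$^{-1}$. A straggling of 3\% changes $A$ by 4~MeV, and
photon statistics contribute 3.4~MeV. The threshold is then still more
than five standard deviations away.

\subsection{Hadron Production}

Protons are covered by Eq.~(\ref{eq:p}). Neutrino events with a
$\pi^{+}$ in addition to the muon are suppressed by the count of decay
electrons. For events with a real kaon, Ref.~\cite{LENA05} estimates
0.064 per year. No time cut entered that estimate, so it is retained
here.

\subsection{Photons and Neutrons}

Photons from a $\pi^{0}$ and fast neutrons travel without emitting
light. Events containing them are not connected and can pass the
coherence cut. Such neutrino events are absent from the background
estimate of Ref.~\cite{LENA05} as well, but they occur in the full
simulations~\cite{KamLAND,JUNO23}. A real search must remove them with
the neutron capture tag and with a test of the event shape. Additional
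vetoes cannot invalidate Eq.~(\ref{eq:p}). Their rejection power and
their cost in efficiency are not determined here.

\section{Proton Decay Sensitivity}

For the signal an upper bound on $A$ is needed. In a fixed direction
$\mathbf{n}$, the trial point changes only the overall phase in
Eq.~(\ref{eq:phi}). Taking the modulus direction by direction
therefore bounds $A$ for all $\mathbf{x}_{0}$ at once.

The light of each particle is taken to be uniform in time and along
its path. The kaon is treated as a point, since the delay caused by
its length vanishes on average over its direction. Let $\mu$ be the
cosine of the angle between $\mathbf{n}$ and the muon. The muon light
is then spread over the signed interval
$b=t_{\mu}-\mu R_{\mu}/v$, and its center follows that of the kaon
light by $D=t_{d}-t_{K}/2+b/2$. With $\mathrm{sinc}\,x=\sin x/x$,
\begin{equation}\label{eq:sig}
A\le\Big\langle\Big|
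E_{K}\,\mathrm{sinc}\frac{\omega t_{K}}{2}
+E_{\mu}\,e^{i\omega D}\,\mathrm{sinc}\frac{\omega b}{2}
\Big|\Big\rangle .
\end{equation}
The real deposits are weighted toward the ends of the tracks, which
increases $D$ by about 0.04~ns on average. The uniform approximation
is slightly conservative in this respect.

Averaged over the muon direction, $\mu$ is uniform. The average can be
evaluated with the three-point Gauss rule, which has the nodes
$\mu=-0.775,\,0,\,0.775$ and the weights $5/18,\,8/18,\,5/18$. For
$T_{K}=105$~MeV, $\omega=0.5$~ns$^{-1}$ and $t_{d}=3.0$~ns, the three
moduli are 75.8, 145.4 and 197.9~MeV. Their average is 140.7~MeV,
which is below the threshold of 141.5~MeV. The five-point rule gives
the same value. The anisotropy of the light collection changes it by
less than 2~MeV, with a sign that depends on the muon direction.

The bound falls by 42~MeV per ns at this point. Photon statistics
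therefore smear the crossing time symmetrically by about 0.08~ns. They
bias the maximum in Eq.~(\ref{eq:Ahat}) only in second order. Both
effects are neglected, and the earliest accepted decay time is
$t_{*}=3.0$~ns.

The right side of Eq.~(\ref{eq:sig}) stays below the threshold up to
$t_{d}\approx8$~ns. Later decays are accepted at the lower
frequencies. To verify this, pair each deposit of the kaon with each
deposit of the muon. With $f=E_{K}/E$, the triangle inequality gives
\begin{equation}
A\le E\,\max_{D'}\sqrt{1-4f(1-f)\sin^{2}(\omega D'/2)} .
\end{equation}
The delay $D'$ of a pair lies between $t_{d}-1.7$~ns and
$t_{d}+6.2$~ns, with both track lengths included. The frequency
$0.2$~ns$^{-1}$ thus accepts $t_{d}=7.2$--$19.7$~ns, and
$0.06$~ns$^{-1}$ accepts $t_{d}=15.7$--$84$~ns. Only 0.1\% of the
kaons live longer.

The efficiency in this channel is the survival probability
\begin{equation}
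\varepsilon_{\mu}=e^{-(t_{*}-\Delta)/\tau_{K}}=0.79 ,
\end{equation}
where $\Delta=\int(1-1/\gamma)\,dt=0.11$~ns accounts for time dilation
in flight. Since 92\% of the kaons decay at rest, the step from 0.65
to 0.79 recovers half of the stopped kaons that were lost.

Table~\ref{tab:eff} repeats the calculation for kaon energies that
occur in the decay of bound protons. Kaons below about 30~MeV give too
little light for this cut. The value at 105~MeV is used below, because
Ref.~\cite{LENA05} simulated this energy.

\begin{table}
\caption{\label{tab:eff}Threshold at $\omega=0.5$~ns$^{-1}$, earliest
accepted decay time and efficiency for $K^{+}\to\mu^{+}\nu_{\mu}$. The
last row is for a degraded detector with $Y=55$~MeV$^{-1}$ and $m=0.6$,
using $E_{\pm}=(1\pm0.06)\hat{E}$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$T_{K}$ & $E_{K}$ & $t_{K}$ & $A_{*}$ & $t_{*}$ &
$\varepsilon_{\mu}$\\
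(MeV) & (MeV) & (ns) & (MeV) & (ns) & \\
\hline
45  & 36  & 0.35 & 128 & 2.8 & 0.80\\
76  & 65  & 0.71 & 137 & 2.7 & 0.81\\
105 & 93  & 1.08 & 141 & 3.0 & 0.79\\
160 & 146 & 1.86 & 131 & 4.0 & 0.74\\
198 & 183 & 2.43 & 113 & 5.0 & 0.69\\
\hline
105 & 93  & 1.08 & 116 & 3.6 & 0.75\\
\end{tabular}
\end{ruledtabular}
\end{table}

The last row shows that the gain depends only weakly on the optical
model. It survives a halving of the light yield combined with a much
less isotropic light collection. An error of 1\% in the calibration of
$a(\omega)$ corresponds to a shift of 0.04~ns in $t_{*}$.

For the full search, an event is kept if it passes either the
coherence cut or the selection of Ref.~\cite{LENA05}. Two assumptions
are made in combining them. The first is that the published efficiency
of 0.65 applies to the remaining kaon channels. Ref.~\cite{LENA05}
reports equivalent results for its two channels but gives no separate
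efficiencies. The second is that $\varepsilon_{\mu}$ holds throughout
the fiducial volume. Such uniformity was found in Ref.~\cite{LENA05}
for the rise-time cut, but it has not been proved here for the
coherence cut. The total efficiency is then
\begin{equation}
\varepsilon=0.636\cdot0.79+0.364\cdot0.65=0.74 .
\end{equation}
Neither this value nor the earlier one includes the efficiency for
tagging the decay electron. The background rises from 0.11 to at most
about 0.12 events per year.

If no candidate is found in a time $t_{m}=10$~y, the limit at 90\%
C.L. is
\begin{equation}
\tau>\frac{\varepsilon N_{p}t_{m}}{2.303}
=4.6\cdot10^{34}~\textrm{y}.
\end{equation}
The same formula gives $4.1\cdot10^{34}$~y for $\varepsilon=0.65$.
With one candidate and a flat prior on the decay rate, the limit is
$3.3\cdot10^{34}$~y instead of $2.9\cdot10^{34}$~y. For comparison, a
detector of this size with unit efficiency would reach
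$6.3\cdot10^{34}$~y.

\section{Conclusions}

The Fourier amplitude of the light from any connected set of charged
tracks has a lower bound that depends only on the visible energy. The
resulting cut rejects such events with a probability that is bounded
analytically and uniformly over all track configurations. It accepts
$K^{+}\to\mu^{+}\nu_{\mu}$ decays after 3.0~ns.

On the footing of the LENA projection, the efficiency for
$p\to K^{+}\overline{\nu}$ rises from 0.65 to 0.74 and the ten-year
reach to $4.6\cdot10^{34}$~y. The efficiency also exceeds the best
value, 0.69, found for any scintillator in that study. The background
bound is proved within the stated optical model. The overall
efficiency is a projection that also relies on the two assumptions
named above. An improvement over the complete simulations of KamLAND
and JUNO is not claimed, since it would require the treatment of
neutral pions and neutrons.

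\end{document}
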